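\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
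\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pretr}{\operatorname{pretr}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\proj}{\operatorname{proj}}
\renewcommand{\mod}{\operatorname{mod}}

\begin{document}
\title[Auslander--Bridger exact dg categories]{Iyama--Solberg correspondence for Auslander--Bridger exact dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen classified the $d$-minimal Auslander--Gorenstein exact dg categories by $d$-precluster tilting triples. We remove from this correspondence both the bound on the injective dimension of the projectives and the bound on the dominant dimension. The only remaining hypothesis is an approximation property of Auslander--Bridger type, and we show that it cannot be omitted. The projective-injectives are replaced with a compactly generated t-structure. As special cases, we classify the Iwanaga--Gorenstein exact dg categories and the exact dg categories satisfying the Auslander condition.
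\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq 1$ be an integer. An Artin algebra $\Gamma$ is called {\em $d$-minimal Auslander--Gorenstein} when
\begin{equation}\label{eq:mAG}
\operatorname{id}\Gamma\leq d+1\leq \operatorname{domdim}\Gamma .
\end{equation}
Iyama--Solberg \cite{IS} proved that these are the endomorphism algebras of $d$-precluster tilting modules, thus extending the correspondences of Auslander \cite{Aus} and Iyama \cite{Iy}.

Building on \cite{ChAI}, Chen \cite{ChIS} carried this result over to exact dg categories, for all $d\geq 0$. We recall his theorem, writing $n=d+1$. Consider an additive dg category $\K$ with full additive dg subcategories $\I\subseteq\P$ closed under direct summands. Inside $\pretr(\K)$, put
\[
\B^{(m)}=(\K*\Sigma\K*\cdots*\Sigma^m\K)\cap\ker\Ext^{\geq1}(-,\I).
\]
One calls $(\K,\P,\I)$ an {\em $(n-1)$-precluster tilting triple} if
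\begin{itemize}
\item[(C1)] $\P$ is connective;
\item[(C2)] every object of $\B^{(n-1)}$ has a left $\I$-approximation in $\tr(\K)$;
\item[(C3)] $\K*\K\subseteq\K$;
\item[(C4)] $\Ext^{\geq1}(\P,\K)=0$ and $\Ext^{\geq1}(\K,\P)=0$;
\item[(C5)] $\K\subseteq\P*\Sigma\K$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 2.7]{ChIS}}]\label{thm:Chen}
The assignment $(\K,\P,\I)\mapsto\tau_{\leq0}\B^{(n)}$ is a bijection, up to equivalence, from the $(n-1)$-precluster tilting triples to the connective exact dg categories with enough projectives in which the projectives have injective dimension $\leq n$ and whose dominant dimension is $\geq n$.
\end{theorem}

The two inequalities are restrictive. They exclude most algebras of finite global dimension, and they exclude $\mod\mathbb Z$, which has no nonzero injectives. In this article we remove both of them. We keep only the following property.

\begin{definition}\label{def:AB}
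Let $n\geq1$. An exact dg category is {\em $n$-Auslander--Bridger} if it has enough projectives and, for $1\leq i\leq n$ and $P$ projective, each class in $\mathbb E^i(X,P)$ is the pullback of a class in $\mathbb E^i(C,P)$ along some morphism $X\to C$ with $\pd C\leq n$.
\end{definition}

For modules over a noetherian ring, this is the conclusion of the approximation theorem of Auslander--Bridger \cite{AB}, cf.~Proposition~\ref{prop:rings}. It clearly holds if the global dimension is $\leq n$. It also holds if the dominant dimension is $\geq n$, since $C$ can then be taken to be a cosyzygy of $P$.

On the other side of the correspondence, we replace $\I$ with the aisle $\U$ of a compactly generated t-structure on the derived category $\D$ of left dg $\P$-modules, subject to $\D^{\leq0}\subseteq\U\subseteq\D^{\leq n}$. Suitable versions of (C1)--(C5) define the {\em $n$-triples} $(\K,\P,\U)$, cf.~Definition~\ref{def:triple}. Write $X^*$ for the dg module $\Hom(X,-)|_\P$ and put
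\[
\B_{\K,\P,\U}=\{X\in\P*\Sigma\P*\cdots*\Sigma^{n-1}\P*\Sigma^n\K\mid \tau_{\leq n}X^*\in\U\}.
\]

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
For each $n\geq1$, the assignment $(\K,\P,\U)\mapsto\tau_{\leq0}\B_{\K,\P,\U}$ is a bijection, up to equivalence, from the $n$-triples to the connective $n$-Auslander--Bridger exact dg categories. One recovers $\P$ as the projectives, $\K$ as the $n$-th syzygies, and $\U$ as the aisle generated by the $C^*$ with $\pd C\leq n$.
\end{theorem}

Without the Auslander--Bridger property these data no longer determine the category, even if the projectives have injective dimension $\leq1$, cf.~Example~\ref{ex:sharp}.

The classical homological conditions can be read off from the triple. This gives three classifications.

\begin{theorem}[Theorems~\ref{thm:IG}, \ref{thm:Aus} and \ref{thm:dom}]\label{intro:special}
Up to equivalence, there are the following bijections for connective exact dg categories with enough projectives.
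\begin{itemize}
\item[(a)] The Iwanaga--Gorenstein ones of dimension $\leq n$ correspond to the pairs formed by a connective Frobenius exact dg category, with projectives $\P$, and a silting subcategory of $\tr(\P)$ contained in $\P*\cdots*\Sigma^n\P$.
\item[(b)] Those which satisfy Auslander's $n$-Gorenstein condition correspond to the $n$-triples with
\[
\U=\{M\in\D^{\leq n}\mid H^iM\in\S_i\text{ for }1\leq i\leq n\}
\]
for a chain $\S_1\supseteq\cdots\supseteq\S_n$ of localizing subcategories of left $H^0(\P)$-modules.
\item[(c)] Those of dominant dimension $\geq n$ correspond to the triples $(\K,\P,\I)$ satisfying {\rm(C1)--(C5)} with $\Ext^{\geq1}(\K,\P)=0$ weakened to $\Ext^{\geq1}(\K,\I)=0$.
\end{itemize}
\end{theorem}

The projectives have injective dimension $\leq n$ exactly when $\Ext^{\geq1}(\K,\P)=0$. With this condition added, part (b) classifies the Auslander--Gorenstein exact dg categories, minimal or not, and part (c) becomes Theorem~\ref{thm:Chen}. In Section~\ref{sec:exact} we determine the triples which give Quillen exact categories, and we compare our definitions with the usual ones for noetherian rings.

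Let us mention related work. Correspondences of Auslander type have been obtained for Quillen exact categories \cite{HKR,EN,Gr,EW}, for truncated dg algebras \cite{Mo}, and for further classes of Iwanaga--Gorenstein algebras \cite{CIM,CP}. They describe special classes through subcategories of cluster tilting type in an ambient category, whereas we follow Chen in using syzygies. Over commutative rings, the idea of splitting a resolving subcategory into a part of finite projective dimension and a Cohen--Macaulay part is due to Dao--Takahashi \cite{DT}, see also \cite{San,Ta}. The aisles in (b) are modelled on those of \cite{AJS10}. The link between grade conditions and extensions of syzygies goes back to Auslander--Reiten \cite{AR}.

\subsection*{Conventions}
We work over a commutative ring $k$ and fix $n\geq1$. {\em From now on, exact dg categories are small and connective, and their $H^0$ is weakly idempotent complete.} They are considered up to exact quasi-equivalence. This agrees with \cite{ChIS}, where categories and triples are identified with their weak idempotent completions. Homological notions refer to the extriangulated category $H^0$. In particular, dominant dimension $\geq n$ means that each projective $P=P^0$ admits conflations $P^j\to I^j\to P^{j+1}$ for $0\leq j<n$ with $I^j$ projective-injective \cite{GNP}.

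We write $\pretr$ for the pretriangulated hull and $\tr=H^0\pretr$. Subcategories of the $H^0$ of a dg category are full and closed under isomorphisms, and we identify them with the corresponding full dg subcategories. A subcategory $\X$ is {\em closed under kernels of retractions} if $X\oplus Y\in\X$ and $Y\in\X$ imply $X\in\X$.

In a triangulated category, $\Ext^i(X,Y)=\Hom(X,\Sigma^iY)$. We often omit the last arrow of a triangle, and $\X*\Y$ consists of the middle terms of the triangles $X\to Z\to Y$ with $X\in\X$ and $Y\in\Y$. We freely use the octahedral axiom, the $3\times3$ lemma and the following {\em pushout argument}. Suppose that $A\to B\to B''$ is a triangle and that the restriction of $f\colon B\to M$ to $A$ factors through $A\to A'$. Then $f$ factors through the homotopy pushout of $B\leftarrow A\to A'$, which lies in $A'*B''$.

\section{The correspondence}
Let $\T$ be the $H^0$ of a small pretriangulated dg category. Let $\P\subseteq\T$ be an additive subcategory, closed under kernels of retractions, with $\Ext^{\geq1}(\P,\P)=0$. Put
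\[
\P^{[a,b]}=\Sigma^a\P*\cdots*\Sigma^b\P,\qquad \T^{\leq0}=\{X\in\T\mid\Ext^{\geq1}(\P,X)=0\},
\]
where $\P^{[a,b]}=0$ if $a>b$. The letters $P,Q$ denote objects of $\P$.

Let $\D$ be the derived category of left dg $\P$-modules. It has a standard t-structure, whose heart $\M$ is the category of left $H^0(\P)$-modules. We abbreviate its truncation functor $\tau_{\leq n}$ to $\tau$. Each $X\in\T$ gives a dg module $X^*=\Hom(X,-)|_\P$ with cohomology
\[
E^iX:=H^i(X^*)=\Ext^i(X,-)|_\P\in\M .
\]
By Yoneda's lemma and d\'evissage, we have
\begin{equation}\label{eq:yoneda}
\Hom_\T(X,Z)\cong\Hom_\D(Z^*,X^*)\qquad\text{for }X\in\T,\ Z\in\tr(\P).
\end{equation}
We call the objects of $\F=\tr(\P)^*$ {\em finite}, and we put $\F^{[a,b]}=(\P^{[a,b]})^*\subseteq\D^{\leq b}$.

\subsection{Resolving subcategories}
The lemmas of this subsection are standard.

\begin{lemma}\label{lem:cells}
\begin{itemize}
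\item[(a)] The $\P^{[a,b]}$ are closed under extensions and their union is $\tr(\P)$. Each morphism from $\F^{[a,c]}$ to $\D^{\leq b}$ factors through $\F^{[a,b]}$.
\item[(b)] If $a\leq b$, then $\F^{[a,c]}\cap\D^{\leq b}\subseteq\F^{[a,b]}$. For $S\in\F^{[a,b]}$, the module $H^bS$ is finitely generated.
\item[(c)] $\P^{[a,b]}$ is closed under kernels of retractions. If $a\leq0\leq b$, then $\P^{[a,b]}\cap\T^{\leq0}=\P^{[0,b]}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $i\geq j$, the extensions in $\Sigma^i\P*\Sigma^j\P$ split. This gives the first claims. The last follows from $\F^{[a,c]}\subseteq\F^{[b+1,c]}*\F^{[a,b]}$ and $\Hom(\F^{[b+1,c]},\D^{\leq b})=0$.

(b) Let $Z\in\P^{[a,c]}$ with $c>a$ and $E^cZ=0$. Write $Z\in\P^{[a,c-2]}*\Sigma^{c-1}W$ with a triangle $P\to Q\to W$. Then $E^1W\cong E^cZ=0$. So this triangle splits, $W\in\P$ and $Z\in\P^{[a,c-1]}$. Now iterate. The second claim is clear.

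(c) A kernel of a retraction in $\P^{[a,b]}$ is the cone of a section. So it lies in $\P^{[a,b+1]}$, and (b) applies. Let $X\in\P^{[a,b]}\cap\T^{\leq0}$ with $a<0$. In a triangle $\Sigma^aP\to X\to X'$ with $X'\in\P^{[a+1,b]}$, the first morphism vanishes. Thus $X'\cong X\oplus\Sigma^{a+1}P$ and $X\in\P^{[a+1,b]}$.
\end{proof}

An {\em $m$-th syzygy} of $X$ is an object $K\in\T^{\leq0}$ with $X\in\P^{[0,m-1]}*\Sigma^mK$. Equivalently, there are triangles $X_{j+1}\to P_j\to X_j$ with terms in $\T^{\leq0}$ such that $P_j\in\P$, $X_0=X$ and $X_m=K$. A {\em weak equivalence} is a morphism of $\T$ whose cone lies in $\P^{[1,n]}$. Weak equivalences are closed under composition and induce isomorphisms on $E^{n+1}$. An object $K\in\T^{\leq0}$ is an $n$-th syzygy of $X$ if and only if there is a weak equivalence $X\to\Sigma^nK$. In this case $E^{n+1}X\cong E^1K$.

\begin{lemma}\label{lem:syz}
\begin{itemize}
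\item[(a)] Two $m$-th syzygies of an object become isomorphic after adding objects of $\P$.
\item[(b)] If $X\oplus X'$ has an $m$-th syzygy, then so does $X$.
\item[(c)] Let $X'\to X\to X''$ be a triangle and let $K',K''$ be $n$-th syzygies of $X',X''$. There are a triangle $K'\to K\to K''$ and a weak equivalence $X\to\Sigma^nK$ compatible with the given ones for $X'$ and $X''$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is Schanuel's lemma, proved with a homotopy pullback. For (b) with $m\geq1$, let $Y\to P\to X\oplus X'$ be the first of the given triangles. The cocones $X_1$ of $P\to X$ and $X_1'$ of $P\to X'$ lie in $\T^{\leq0}$, and $X_1\oplus X_1'$ is a first syzygy of $X\oplus X'$. By (a), $X_1$ is a summand of some $Y\oplus Q$, and we conclude by induction. In (c), the composite $X''\to\Sigma X'\to\Sigma^{n+1}K'$ factors through $\Sigma^nK''$, because $\Hom(\P^{[0,n-1]},\Sigma^{n+1}K')=0$. Apply the $3\times3$ lemma to the resulting square.
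\end{proof}

We call a subcategory $\A$ with $\P\subseteq\A\subseteq\T^{\leq0}$ {\em resolving} if it is closed under extensions and kernels of retractions, if $\A\subseteq\P*\Sigma\A$, and if $\P$ is closed under direct summands in $\A$. Then $\A$ has enough projectives, which are the objects of $\P$. Its objects of projective dimension $\leq m$ form the subcategory
\[
\A_m=\A\cap\P^{[0,m]}.
\]

\begin{lemma}\label{lem:res}
Let $\A$ be resolving.
\begin{itemize}
\item[(a)] If the cocone of a morphism in $\A$ lies in $\T^{\leq0}$, then it lies in $\A$. In particular, $\A$ contains all syzygies of its objects, and each $\A_m$ is resolving.
\item[(b)] If $X\oplus F\in\A$ and $F\in\P^{[0,m]}$, then $X$ and $F$ lie in $\A$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $X$ be the cocone of $Y\to Z$, and choose a triangle $Z_1\to P\to Z$ with $Z_1\in\A$. The homotopy pullback of $Y\to Z\leftarrow P$ lies in $Z_1*Y\subseteq\A$. It is isomorphic to $X\oplus P$, since $\Ext^1(P,X)=0$.

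(b) The case $m=0$ is clear. For $m>0$, choose triangles $F_1\to P\to F$ and $X_1\to Q\to X$ with $F_1\in\P^{[0,m-1]}$ and $X_1\in\T^{\leq0}$, using Lemma~\ref{lem:syz}(b). By (a) we have $X_1\oplus F_1\in\A$, so $F_1\in\A$ by induction. The triangle $F_1\to X\oplus P\to X\oplus F$ shows that $X\oplus P\in\A$. Hence $X\in\A$, and then $F\in\A$.
\end{proof}

We use Chen's embedding theorem \cite[Theorem A and Section 3]{ChII}. For an exact dg category $\A$, it gives a universal exact morphism $\A\to\D^b_{dg}(\A)$ to a pretriangulated dg category. This morphism identifies $\A$ with the truncation $\tau_{\leq0}$ of an extension-closed subcategory which generates $\D^b(\A)=H^0\D^b_{dg}(\A)$ as a triangulated category. It also identifies $\mathbb E^i$ with $\Ext^i$ for $i\geq1$. So if $\A$ has enough projectives, we may view it as a resolving subcategory of $\D^b(\A)$. The converse is proved as in \cite[Lemma 2.10]{ChIS}.

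\begin{lemma}\label{lem:embed}
Let $\A\subseteq\T$ be resolving and generate $\T$ as a triangulated category. Then $\D^b_{dg}(\tau_{\leq0}\A)$ is canonically quasi-equivalent to the given enhancement of $\T$.
\end{lemma}
\begin{proof}
The universal property gives the comparison morphism. For $X,Y\in\A$, it is bijective on $\Ext^i(X,Y)$ for $i\leq1$ by the embedding theorem, and hence for $i\geq2$ by dimension shifting. Both sides are generated by $\A$.
\end{proof}

\subsection{Aisles}
For a set $\G$ of compact objects of $\D$, let $\langle\G\rangle$ be its closure under $\Sigma$, extensions and coproducts. This is the aisle of a t-structure \cite[Theorem A.1]{AJS03}. In particular, it is closed under cones and direct summands. Truncating with respect to it gives the following criterion.
\begin{itemize}
\item[(G)] Let $\V\supseteq\G$ be closed under $\Sigma$, extensions and coproducts. If each $V\in\V$ with $\Hom(\Sigma^{\geq0}\G,V)=0$ vanishes, then $\V=\langle\G\rangle$.
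\end{itemize}
An {\em $n$-aisle} is a subcategory $\U=\langle\G\rangle$, with $\G$ a set of compact objects, such that $\D^{\leq0}\subseteq\U\subseteq\D^{\leq n}$. Note that $\D^{\leq0}=\langle\P^*\rangle$. The next lemma adapts the description of compactly generated t-structures in \cite{KN,SP}.

\begin{lemma}\label{lem:aisle}
Let $\Y\subseteq\P^{[0,n]}$ be resolving and consider the $n$-aisle $\U=\langle\Y^*\rangle$.
\begin{itemize}
\item[(a)] Each morphism from a finite dg module $S$ to an object of $\U$ factors through a finite object of $\U$. If $S\in\F^{[0,n]}$, it factors through $\Y^*$.
\item[(b)] Let $M\in\D^{\leq n}$. If each morphism from $\F^{[1,n]}$ to $M$ factors through $\U$, then $M\in\U$.
\item[(c)] Every $n$-aisle $\U$ is of this form, with $\Y=\{C\in\P^{[0,n]}\mid C^*\in\U\}$.
\end{itemize}
\end{lemma}
\begin{proof}
The union of the $\P^{[-m,-1]}*\Y$ is closed under extensions, since $\Ext^1(\P^{[-m,-1]},\Y)=0$. It is closed under $\Sigma^{-1}$, since $\Y\subseteq\P*\Sigma\Y$. So its dual $\G$ is closed under extensions and $\Sigma$, and $\langle\G\rangle=\U$.

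Let $\V$ consist of the $M$ such that each morphism from $\F$ to $M$ factors through $\G$. It is closed under $\Sigma$ and coproducts. Let $M'\to M\to M''$ be a triangle with $M',M''\in\V$, and let $S\to M$ be a morphism with $S$ finite. The composite $S\to M''$ factors through some $S\to G''$ with $G''\in\G$. Let $S'$ be the cocone of the latter. Then $S'\to M$ lifts to $M'$, so it factors through some $G'\in\G$. By the pushout argument, $S\to M$ factors through $G'*G''\subseteq\G$. Thus $\V$ is closed under extensions, and (G) gives $\V=\U$.

This proves (a), because a morphism from $\P^{[-m,-1]}*\Y$ to $\P^{[0,n]}$ factors through $\Y$. For (b), a morphism from $\F$ to $M$ factors through some $\F^{[-m,n]}=\F^{[1,n]}*\F^{[-m,0]}$. By the pushout argument it factors through $\U*\D^{\leq0}\subseteq\U=\V$. Hence $M\in\V$.

In (c), the subcategory $\Y$ is resolving by Lemma~\ref{lem:cells} and because a triangle $C_1\to P\to C$ gives $C_1^*\in P^**\Sigma C^*$. Let $G\in\U$ be compact. It is a summand of a finite dg module, so $G\oplus\Sigma G$ is the cone of an idempotent of that module and is finite. Choose a triangle $S\to G\oplus\Sigma G\to S'$ with $S\in\F^{[0,m]}$ and $S'\in\F^{[-m,-1]}$. As $\Sigma^{-1}S'\in\D^{\leq0}$, we have $S\in\U$. Thus $S\in\Y^*$ by Lemma~\ref{lem:cells}(b), and $G\in\langle\Y^*\rangle$.
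\end{proof}

Since the injective dimension of the projectives is not bounded, we have to control the failure of exactness of $\tau$.

\begin{lemma}\label{lem:trunc}
Let $L\to M\to M'$ be a triangle in $\D$, and let $N$ be the image of $H^nM'\to H^{n+1}L$. Then the cone of $\tau L\to\tau M$ is isomorphic to the cocone of the induced morphism $\tau M'\to\Sigma^{-n}N$.
\end{lemma}
\begin{proof}
The cone $G$ lies in $\D^{\leq n}$, so a morphism of triangles yields $G\to\tau M'$. By the long exact sequences, it is invertible on $H^j$ for $j<n$ and identifies $H^nG$ with the kernel of $H^nM'\to N$.
\end{proof}

In particular, a weak equivalence $X\to X'$ with cone $Z$ gives a triangle
\begin{equation}\label{eq:we}
Z^*\to\tau X'^*\to\tau X^*.
\end{equation}
A triangle $X_1\to P\to X$ gives the first of the triangles
\begin{equation}\label{eq:two}
P^*\to\tau X_1^*\to\tau\Sigma X^*,\qquad \Sigma\tau X^*\to\tau\Sigma X^*\to\Sigma^{-n}E^{n+1}X,
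\end{equation}
and the second is a truncation triangle. Here $\Sigma X^*$ means $\Sigma(X^*)$.

Let $\U$ be an $n$-aisle. We call $N\in\M$ {\em negligible} if $\Sigma^{-n}N\in\U$. Let $\alpha(\U)$ be the class of negligible modules $N$ with the following property: for each $U\in\U$ and each morphism $\varphi\colon H^nU\to N$, the cocone of $U\to\Sigma^{-n}\im\varphi$ lies in $\U$. A negligible submodule of a module in $\alpha(\U)$ is again in $\alpha(\U)$. This construction imitates the wide subcategory which Ingalls--Thomas \cite{IT} attach to a torsion class, cf.~also \cite{Sak}.

\begin{lemma}\label{lem:finite}
Let $\U$ be an $n$-aisle and $M\in\D^{\leq n}\cap(\F*\U)$.
\begin{itemize}
\item[(a)] We have $M\in\F^{[1,n]}*\U$.
\item[(b)] If $H^nM\to N$ is an epimorphism with $N\in\alpha(\U)$, then the cocone $G$ of $M\to\Sigma^{-n}N$ lies in $\D^{\leq n}\cap(\F*\U)$.
\end{itemize}
\end{lemma}
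\begin{proof}
Choose a triangle $S\to M\to U$ with $S\in\F$ and $U\in\U$.

(a) We have $S\in\D^{\leq n+1}$, so the cokernel $H^{n+1}S$ of $H^nM\to H^nU$ is finitely generated. By Lemma~\ref{lem:aisle}(a), there is a morphism $S'\to U$ with $S'\in\F\cap\U$ such that $H^nS'$ maps onto this cokernel. Replace $U$ with the cone of $S'\to U$. This replaces $S$ with an object of $S*S'$ and makes $H^nM\to H^nU$ surjective. Now $S\in\D^{\leq n}$, so $S\in\F^{[1,n]}*\D^{\leq0}$ by Lemma~\ref{lem:cells}(b). The claim follows.

(b) Clearly $G\in\D^{\leq n}$. The composite $S\to\Sigma^{-n}N$ factors through some $S'\in\F\cap\U$. So $M\to\Sigma^{-n}N$ factors through the homotopy pushout $U'\in S'*U\subseteq\U$. The cocone of $M\to U'$ is that of $S\to S'$, hence finite. The cocone of $U'\to\Sigma^{-n}N$ lies in $\U$, since $H^nU'\to N$ is surjective and $N\in\alpha(\U)$. Apply the octahedral axiom.
\end{proof}

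\subsection{Triples}
\begin{definition}\label{def:triple}
Let $\K$ be a small additive dg category with $H^0(\K)$ weakly idempotent complete, and let $\P$ be a full additive dg subcategory closed under direct summands. Put $\T=\tr(\K)$. We call $(\K,\P,\U)$ an {\em $n$-triple} if
\begin{itemize}
\item[(1)] $\P$ is connective and $\U\subseteq\D$ is an $n$-aisle;
\item[(2)] $\tau(\Sigma^nK)^*\in\F*\U$ for each $K\in\K$;
\item[(3)] if $K'\to K\to K''$ is a triangle with $K',K''\in\K$ and the cokernel of $E^0K\to E^0K'$ is negligible, then $K\in\K$;
\item[(4)] $\Ext^{\geq1}(\P,\K)=0$, and $E^1K\in\alpha(\U)$ for each $K\in\K$;
\item[(5)] $\K\subseteq\P*\Sigma\K$.
\end{itemize}
Two $n$-triples are {\em equivalent} if there is a zigzag of quasi-equivalences between $\K$ and $\K'$ which identifies $\P$ with $\P'$ and $\U$ with $\U'$. We put
\[
\B=\B_{\K,\P,\U}=\{X\in\P^{[0,n-1]}*\Sigma^n\K\mid\tau X^*\in\U\}.
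\]
\end{definition}

\begin{remark}\label{rem:noeth}
Suppose that the modules $E^jP$ are noetherian. Killing cohomology from the top shows that each $M\in\D^{\leq n}$ with noetherian cohomology modules lies in $\F^{[0,n]}*\D^{\leq-1}$. So (2) is automatic if $E^jK$ is noetherian for all $K\in\K$ and $j\leq0$.
\end{remark}

\begin{proposition}\label{prop:B}
Let $(\K,\P,\U)$ be an $n$-triple. Then $\B$ is resolving, generates $\tr(\K)$ and is $n$-Auslander--Bridger. The $n$-th syzygies of its objects are exactly the objects of $\K$, and $\U=\langle\B_n^*\rangle$.
\end{proposition}
\begin{proof}
We have $\P\subseteq\B\subseteq\T^{\leq0}$. By (4), we have $E^{n+1}X\in\alpha(\U)$ for $X\in\B$. By Lemma~\ref{lem:syz}(a), every $n$-th syzygy of an object of $\B$ lies in $\K$.

Let $X'\to X\to X''$ be a triangle with $X',X''\in\B$, and let $N$ be the image of $E^nX'\to E^{n+1}X''$. The cocone $G$ of $\tau X'^*\to\Sigma^{-n}N$ lies in $\U$, because $E^{n+1}X''\in\alpha(\U)$. Hence $N$ is negligible, and Lemma~\ref{lem:trunc} gives $\tau X^*\in\tau X''^**G\subseteq\U$. Take the triangle $K'\to K\to K''$ of Lemma~\ref{lem:syz}(c). Then $N$ is isomorphic to the kernel of $E^1K''\to E^1K$, that is, to the cokernel of $E^0K\to E^0K'$. So $K\in\K$ by (3), and $X\in\B$.

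Let $X\in\B$, with triangles $X_{j+1}\to P_j\to X_j$ such that $X_0=X$ and $X_n\in\K$. By (5), $X_1$ has an $n$-th syzygy in $\K$. By \eqref{eq:two}, we have $\tau X_1^*\in\U$. Thus $\B\subseteq\P*\Sigma\B$. If $X$ is a summand of an object of $\P$, then these triangles split one after the other. So $X_n\in\P$, and descending induction gives $X\in\P$.

Suppose that $X\oplus X'$ and $X'$ lie in $\B$. Then $\tau X^*\in\U$. By Lemma~\ref{lem:syz}(b), there are $n$-th syzygies $K$ of $X$ and $K'$ of $X'$. Both $K\oplus K'$ and $K'$ lie in $\K$, so $K\in\K$ and $X\in\B$. We have shown that $\B$ is resolving.

Clearly $\B_n=\{C\in\P^{[0,n]}\mid C^*\in\U\}$, so $\U=\langle\B_n^*\rangle$ by Lemma~\ref{lem:aisle}(c). For $X\in\B$ and $1\leq i\leq n$, a morphism $X\to\Sigma^iP$ corresponds by \eqref{eq:yoneda} to a morphism $\Sigma^{-i}P^*\to\tau X^*$. The latter factors through $\B_n^*$ by Lemma~\ref{lem:aisle}(a). So $\B$ is $n$-Auslander--Bridger.

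Finally, let $K\in\K$. By (2) and Lemma~\ref{lem:finite}(a), there is a morphism $Z^*\to\tau(\Sigma^nK)^*$ with $Z\in\P^{[1,n]}$ and with cone in $\U$. The cocone of the corresponding morphism $\Sigma^nK\to Z$ lies in $\B$ by \eqref{eq:we}, and it has $K$ as an $n$-th syzygy. In particular, $\K\subseteq\B$ and $\B$ generates $\tr(\K)$.
\end{proof}

\begin{theorem}\label{thm:main}
The following two classes are in canonical bijection:
\begin{itemize}
\item[(1)] $n$-Auslander--Bridger exact dg categories $\A$, up to equivalence;
\item[(2)] $n$-triples $(\K,\P,\U)$, up to equivalence.
\end{itemize}
The triple of $\A$ consists of the full dg subcategory $\K\subseteq\D^b_{dg}(\A)$ of $n$-th syzygies of objects of $\A$, the projectives $\P$, and $\U=\langle\A_n^*\rangle$. The exact dg category of a triple is $\tau_{\leq0}\B_{\K,\P,\U}$.
\end{theorem}

The proof follows Proposition~\ref{prop:triple}. Until then, $\A$ is an $n$-Auslander--Bridger exact dg category, viewed inside $\T=\D^b(\A)$, and $\K,\P,\U$ are as in the theorem.

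\begin{lemma}\label{lem:kill}
Let $X\in\A$.
\begin{itemize}
\item[(a)] Each morphism $u\colon X\to Z$ with $Z\in\P^{[1,n]}$ factors through $\A_n$. Hence $\tau X^*\in\U$.
\item[(b)] For such a morphism $u$, there is a weak equivalence $w\colon X_1\to X$ with $X_1\in\A$ and $uw=0$.
\item[(c)] Given a morphism $f\colon X\to Y$ and a weak equivalence $Y'\to Y$ in $\T$, there is a weak equivalence $w\colon X_1\to X$ with $X_1\in\A$ such that $fw$ lifts to $Y'$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The claim holds for $Z=\Sigma^iP$ by assumption. Let $Z'\to Z\to Z''$ be a triangle in $\P^{[1,n]}$ such that the claim holds for $Z'$ and $Z''$ and all $X$. The composite $X\to Z''$ factors through some $g\colon X\to C''$ with $C''\in\A_n$. Choose a deflation $q\colon Q\to C''$. The cocone $X'$ of $(g,q)\colon X\oplus Q\to C''$ lies in $\A$ by Lemma~\ref{lem:res}(a). As $\Hom(Q,Z'')=0$, the restriction of $(u,0)$ to $X'$ lifts to $Z'$. So it factors through some $C'\in\A_n$. By the pushout argument, $u$ factors through $C'*C''\subseteq\A_n$. The second claim follows from Lemma~\ref{lem:aisle}(b).

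(b) Factor $u$ through $C\in\A_n$, and choose a triangle $C_1\to Q\to C\to\Sigma C_1$ with $C_1\in\A_{n-1}$. Since $\Hom(Q,Z)=0$, the morphism $u$ factors through $X\to\Sigma C_1$. Let $X_1\in C_1*X$ be the cocone of the latter.

(c) Apply (b) to the morphism from $X$ to the cone of $Y'\to Y$.
\end{proof}

\begin{proposition}\label{prop:recon}
We have $\A=\{X\in\P^{[0,n-1]}*\Sigma^n\K\mid\tau X^*\in\U\}$.
\end{proposition}
\begin{proof}
One inclusion is Lemma~\ref{lem:kill}(a). Conversely, let $X\to\Sigma^nK$ be a weak equivalence with $K\in\K$ and $\tau X^*\in\U$. There is also a weak equivalence $X'\to\Sigma^nK$ with $X'\in\A$. By Lemma~\ref{lem:kill}(c), we may assume that it factors through $X$. We obtain a triangle
\[
X'\to X\to W,\qquad W\in\P^{[0,n-1]}*\P^{[1,n]}\subseteq\P^{[0,n]}.
\]
By Lemma~\ref{lem:aisle}(a), the morphism $X\to W$ factors through some $C\to W$ with $C\in\A_n$. The homotopy pullback $V$ of $X\to W\leftarrow C$ lies in $X'*C\subseteq\A$. Because of the factorization, $V\cong X\oplus F$, where $F\in\P^{[-1,n]}$ is the cocone of $C\to W$. As a summand of $V$, the object $F$ lies in $\T^{\leq0}$, and hence in $\P^{[0,n]}$. Lemma~\ref{lem:res}(b) gives $X\in\A$.
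\end{proof}

\begin{proposition}\label{prop:triple}
The subcategory $\K$ generates $\D^b(\A)$, and $(\K,\P,\U)$ is an $n$-triple.
\end{proposition}
\begin{proof}
The subcategory $\K$ is additive, and $\P\subseteq\K\subseteq\A\subseteq\P^{[0,n-1]}*\Sigma^n\K$. So we may identify $\pretr(\K)$ with $\D^b_{dg}(\A)$. Properties (1) and (5) and the first half of (4) are clear. Property (2) follows from \eqref{eq:we} and Lemma~\ref{lem:kill}(a).

\smallskip
{\em Weak idempotent completeness.} Suppose that $K\oplus K'$ and $K'$ lie in $\K$. Choose weak equivalences $X\to\Sigma^n(K\oplus K')$ and $X'\to\Sigma^nK'$ with $X,X'\in\A$. By Lemma~\ref{lem:kill}(c), we may assume that the projection onto $\Sigma^nK'$ lifts to $f\colon X\to X'$. Add to $f$ a deflation $Q\to X'$, and extend the first weak equivalence to $X\oplus Q$ by zero. Then the cocone $X_0$ of $f$ lies in $\A$. The $3\times3$ lemma gives a triangle $X_0\to\Sigma^nK\to W$ with $W\in\P^{[0,n]}$. Choose a triangle $P\to W\to W'$ with $W'\in\P^{[1,n]}$. The cocone of $\Sigma^nK\to W'$ lies in $X_0*P\subseteq\A$. Hence $K\in\K$.

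\smallskip
{\em Property} (4). Let $X\in\A$ and $N=E^{n+1}X$. We have to show that $N\in\alpha(\U)$. The triangles \eqref{eq:two} and Lemma~\ref{lem:kill}(a) show that $N$ is negligible. Let $U\in\U$ and $\varphi\colon H^nU\to N$, and let $G_U\in\D^{\leq n}$ be the cocone of $U\to\Sigma^{-n}\im\varphi$.

For $L\in\D^{\leq n}$, the morphisms $L\to G_U$ are in bijection with the morphisms $g\colon L\to U$ such that $\varphi\circ H^ng=0$. Let $S\to G_U$ be a morphism with $S\in\F^{[1,n]}$. The composite $S\to U$ factors through some $C^*$ with $C\in\A_n$. By the bijection just stated, $S\to G_U$ factors through $G_{C^*}$, formed with the composite $E^nC\to H^nU\to N$. In view of Lemma~\ref{lem:aisle}(b), we may therefore assume that $U=C^*$.

We now realize $\varphi$ as a connecting morphism. View it as a morphism $\Sigma^{-1}C^*\to\Sigma^{-n-1}N$. The obstruction to lifting it along $\tau_{\leq n+1}X^*\to\Sigma^{-n-1}N$ is a morphism $\Sigma^{-2}C^*\to\tau X^*$. By Lemma~\ref{lem:cells}(a), the obstruction factors through some $Z^*\to\tau X^*$ with $Z\in\P^{[2,n]}$. Apply Lemma~\ref{lem:kill}(b) to the corresponding morphism $X\to Z$ and replace $X$ with $X_1$. This does not change $N$, and by naturality it kills the obstruction. So there is a morphism $X\to\Sigma C$ which induces $\varphi$ on $E^{n+1}$. In the associated triangle $C\to V\to X$, we have $V\in\A$. By Lemma~\ref{lem:trunc}, $G_{C^*}$ is the cone of $\tau X^*\to\tau V^*$. Hence it lies in $\U$.

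\smallskip
{\em Property} (3). Let $K'\to K\to K''\xrightarrow{\delta}\Sigma K'$ be a triangle with $K',K''\in\K$, and suppose that the image $N$ of $E^0K'\to E^1K''$ is negligible. By (4), we have $N\in\alpha(\U)$. Put $M=\tau(\Sigma^nK')^*$, so that $H^nM=E^0K'$, and let $G$ be the cocone of $M\to\Sigma^{-n}N$. By (2) and Lemma~\ref{lem:finite}, there is a morphism $Z^*\to G$ with $Z\in\P^{[1,n]}$ and with cone in $\U$. The cone of the composite $Z^*\to M$ lies in $\U*\Sigma^{-n}N\subseteq\U$. This composite corresponds to a morphism $q\colon\Sigma^nK'\to Z$. By \eqref{eq:we} and Proposition~\ref{prop:recon}, the cocone $X'$ of $q$ lies in $\A$.

Choose a weak equivalence $v\colon X''\to\Sigma^nK''$ with $X''\in\A$, and put
\[
u=\Sigma q\circ\Sigma^n\delta\circ v\colon X''\to\Sigma Z .
\]
By construction, the composite $E^nZ\to E^0K'\to E^1K''$ vanishes, so $E^{n+1}u=0$. Since $\Sigma Z\in\P^{[2,n]}*\Sigma^{n+1}\P$, it follows that $u$ factors through $\P^{[2,n]}$. By Lemma~\ref{lem:kill}(b), we may assume that $u=0$. Then $\Sigma^n\delta\circ v$ lifts to a morphism $X''\to\Sigma X'$, whose cocone $X$ lies in $X'*X''\subseteq\A$. The $3\times3$ lemma gives a weak equivalence $X\to\Sigma^nK$. As $K\in\T^{\leq0}$, we conclude that $K\in\K$.
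\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both assignments are defined by Propositions~\ref{prop:B} and~\ref{prop:triple}, and they respect equivalences. Starting from $\A$, we get $\A$ back by Proposition~\ref{prop:recon} and the embedding theorem. Starting from a triple, we identify $\D^b_{dg}(\tau_{\leq0}\B)$ with $\pretr(\K)$ by Lemma~\ref{lem:embed}. We then get the triple back by Proposition~\ref{prop:B}.
\end{proof}

\begin{example}\label{ex:sharp}
The Auslander--Bridger property cannot be omitted, for any $n$. Let $k$ be a field. Consider the quiver with vertices $a,b,1,2,3,\ldots$ and arrows $a\to1$, $b\to1$ and $j\to j+1$ for $j\geq1$. Let $\A$ be the abelian category of its finite-dimensional representations on which all paths of length two vanish. Write $S_x$ and $P_x$ for the simple and the indecomposable projective at $x$.

Each minimal syzygy is a sum of simples $S_j$ with $j\geq1$, and $\Omega S_j=S_{j+1}$. So every object of finite projective dimension is projective. The inclusion $S_{j+1}\to P_j$ is a left $\P$-approximation, so $\Ext^{\geq1}(S_j,\P)=0$ for $j\geq1$. Hence the projectives have injective dimension $\leq1$. They are not all injective, since $\Ext^1(S_a,P_b)\neq0$.

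Let $\A'=\{X\in\A\mid\Ext^1(X,\P)=0\}$. This subcategory is resolving and generates $\D^b(\A)$. It contains the $S_j$ for $j\geq1$. It also contains the cokernel of the left $\P$-approximation $S_1\to P_a\oplus P_b$, whose syzygy is $S_1$. So $\A$ and $\A'$ have the same $n$-th syzygies, and both give the triple $(\K,\P,\D^{\leq0})$. They are not equivalent, because all projectives of $\A'$ are injective.
\end{example}

\section{Gorenstein conditions}
Let $\A$ correspond to $(\K,\P,\U)$. Its global dimension is $\leq n$ if and only if $\K=\P$. Its projectives have injective dimension $\leq n$ if and only if $E^1K=0$ for all $K\in\K$. By (5), this amounts to $\Ext^{\geq1}(\K,\P)=0$, and then (3)--(5) are precisely (C3)--(C5).

For a subcategory $\X\subseteq\P^{[0,n]}$, we put
\[
\U_\X=\{M\in\D^{\leq n}\mid\Ext^{\geq1}(\X^*,M)=0\}.
\]
It contains $\D^{\leq0}$ and is closed under $\Sigma$, extensions and coproducts.

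\subsection{Iwanaga--Gorenstein case}
An exact dg category is {\em Iwanaga--Gorenstein of dimension $\leq n$} if it has enough projectives and enough injectives, its projectives have injective dimension $\leq n$, and its injectives have projective dimension $\leq n$.

An additive subcategory $\J\subseteq\tr(\P)$ closed under direct summands is {\em silting} if $\Ext^{\geq1}(\J,\J)=0$ and $\J$ generates $\tr(\P)$ as a thick subcategory. In this case, the objects $C\in\tr(\P)$ with $\Ext^{\geq1}(C,\J)=0$ are those lying in some $\Sigma^{-m}\J*\cdots*\Sigma^{-1}\J*\J$, cf.~\cite[Proposition 2.23]{AI} and \cite[Proposition 2.8]{IY}.

\begin{theorem}\label{thm:IG}
Up to equivalence, the following two classes are in bijection:
\begin{itemize}
\item[(1)] Iwanaga--Gorenstein exact dg categories $\A$ of dimension $\leq n$;
\item[(2)] pairs $(\E,\J)$, where $\E$ is a Frobenius exact dg category, with projectives $\P$, and $\J\subseteq\P^{[0,n]}$ is a silting subcategory of $\tr(\P)$.
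\end{itemize}
Here $\E$ consists of the $n$-th syzygies and $\J$ of the injectives of $\A$. Conversely, $\A$ is the truncation $\tau_{\leq0}$ of $(\P^{[0,n-1]}*\Sigma^n\E)\cap\ker\Ext^{\geq1}(-,\J)\subseteq\D^b_{dg}(\E)$.
\end{theorem}
\begin{proof}
If $\J\subseteq\P^{[0,n]}$ is silting, then $\J^*$ generates $\D$. So (G) shows that $\U_\J=\langle\J^*\rangle$, and this is an $n$-aisle.

Let $\A$ be as in (1), with injectives $\J\subseteq\A_n$. The cosyzygies of a projective have finite projective dimension, so they lie in $\A_n$ by Lemma~\ref{lem:cells}(b). Hence $\A$ is $n$-Auslander--Bridger. Let $(\K,\P,\U)$ be its triple. Each object of $\A_n$ has injective dimension $\leq n$, and thus lies in $\Sigma^{-n}\J*\cdots*\J$. Moreover, $\J$ is closed under summands in $\tr(\P)$ by Lemmas~\ref{lem:cells}(c) and~\ref{lem:res}(b). So $\J$ is silting and $\U=\langle\J^*\rangle=\U_\J$. Apply Lemma~\ref{lem:syz}(c) to conflations $X\to J\to X'$ with $J\in\J$. Since the $n$-th syzygies of $J$ lie in $\P$, each $K\in\K$ has a triangle $K\to P\to K'$ with $K'\in\K$. Together with (C3)--(C5), this shows that $\E=\tau_{\leq0}\K$ is Frobenius. By Lemma~\ref{lem:embed}, we have $\D^b_{dg}(\E)\simeq\pretr(\K)$, so $(\E,\J)$ determines the triple.

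Conversely, let $(\E,\J)$ be as in (2), and let $\K$ be the image of $\E$ in $\D^b_{dg}(\E)$. Each $K\in\K$ is an $n$-th syzygy of some $K'\in\K$, and $K'^*\in\D^{\leq0}$. So \eqref{eq:we} gives property (2), and $(\K,\P,\U_\J)$ is an $n$-triple. Its category $\B$ is the one in the statement, because $X^*\in\D^{\leq n}$ for $X\in\P^{[0,n-1]}*\Sigma^n\K$. The objects of $\J$ are injective objects of $\B$.

Let $X\in\B$, with $n$-th syzygy $K$. Choose $K'\in\K$ having $K$ as an $(n+1)$-st syzygy. As $\Ext^{\geq1}(K',\P)=0$, the morphism $K'\to\Sigma^{n+1}K$ lifts to $\Sigma X$. This gives a conflation $X\to C\to K'$ with $C\in\B\cap\tr(\P)$. By the result recalled above, there is a triangle $C\to J\to C'$ with $J\in\J$ and $C'^*\in\langle\J^*\rangle$. Lemma~\ref{lem:cells} gives $C'\in\P^{[0,n]}$, so $C'\in\B$. Hence $X\to J$ is an inflation. If $X$ is injective, it is a summand of $J$, so it lies in $\B_n$ and therefore in $\J$. Thus $\B$ is as in (1), with injectives $\J$. The claim now follows from Theorem~\ref{thm:main}.
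\end{proof}

\subsection{Auslander--Gorenstein case}
We state the Auslander condition in a form which does not require injectives.

\begin{definition}\label{def:Aus}
An exact dg category with enough projectives is {\em $n$-Gorenstein} if, for $0\leq i<n$, each class in $\mathbb E(X,Y)$ with $\pd Y\leq i$ is annihilated by an inflation $Y\to Y'$ with $\pd Y'\leq i$. It is {\em Auslander--Gorenstein of dimension $\leq n$} if, in addition, its projectives have injective dimension $\leq n$.
\end{definition}

When injective envelopes exist, the condition says that passing to the injective envelope does not increase a projective dimension smaller than $n$. For rings, this formulation is due to Iwanaga--Sato \cite{IwS}. We compare it with Auslander's grade condition in Proposition~\ref{prop:rings}.

A {\em filtration} is a chain $\S_1\supseteq\cdots\supseteq\S_n$ of subcategories of $\M$ which are localizing, that is, closed under submodules, quotients, extensions and coproducts. We put
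\[
\U(\S_\bullet)=\{M\in\D^{\leq n}\mid H^iM\in\S_i\text{ for }1\leq i\leq n\}.
\]
This subcategory contains $\D^{\leq0}$ and is closed under $\Sigma$, extensions and coproducts.

\begin{lemma}\label{lem:coherent}
For $\U=\U(\S_\bullet)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\U$ is an $n$-aisle.
\item[(ii)] Let $1\leq m\leq n$ and $S\in\F$ with $\tau_{>m}S\in\U$. Each submodule $L_0\subseteq H^mS$ with $H^mS/L_0\in\S_m$ contains a finitely generated submodule $L$ with $H^mS/L\in\S_m$.
\item[(iii)] Let $1\leq i\leq n$. Each morphism from $S\in\F^{[1,i]}$ to an object $U\in\U$ factors through a morphism $S\to S'$ with $S'\in\U$ and with cone in $\F^{[0,i-1]}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). Let $F$ be the cocone of $\tau_{\leq m}S\to\Sigma^{-m}(H^mS/L_0)$. Then $F\in\D^{\leq m}$ and $H^mF=L_0$, and the cone $U$ of $F\to S$ lies in $\U$. By Lemma~\ref{lem:aisle}, $S\to U$ factors through some $S'\in\F\cap\U$. Let $V$ be the cocone of $S\to S'$. The morphism $V\to S$ lifts to $F$, and the lift factors through some $W\in\F^{[-l,m]}$. The image $L\subseteq L_0$ of $H^mW$ is finitely generated and contains the kernel of $H^mS\to H^mS'$. So $H^mS/L$ is a subquotient of $H^mS'\in\S_m$.

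(ii)$\Rightarrow$(iii). We construct factorizations $S=S_i\to S_{i-1}\to\cdots\to S_0\to U$ with $S_m$ finite and $\tau_{>m}S_m\in\U$. Given $S_m$ with $m\geq1$, apply (ii) to the kernel of $H^mS_m\to H^mU$. Choose $\Sigma^{-m}P^*\to S_m$ with image $L$ on $H^m$. Its composite with $S_m\to U$ vanishes, and its cone $S_{m-1}$ has the required properties. Take $S'=S_0$.

(iii)$\Rightarrow$(i). Apply (G) to $\G=\F\cap\U$.
\end{proof}

We call a filtration {\em coherent} if it satisfies these conditions. By (ii), every filtration is coherent when the modules $E^jP$ are noetherian. For a coherent filtration we clearly have $\alpha(\U(\S_\bullet))=\S_n$. So properties (3) and (4) of Definition~\ref{def:triple} together become
\begin{equation}\label{eq:simple}
\K*\K\subseteq\K,\qquad\Ext^{\geq1}(\P,\K)=0,\qquad E^1K\in\S_n\text{ for all }K\in\K .
\end{equation}

\begin{theorem}\label{thm:Aus}
Each $n$-Gorenstein exact dg category is $n$-Auslander--Bridger. Under Theorem~\ref{thm:main}, the $n$-Gorenstein exact dg categories correspond to the $n$-triples $(\K,\P,\U(\S_\bullet))$, where $\S_\bullet$ is a coherent filtration. Among these, the Auslander--Gorenstein ones of dimension $\leq n$ are given by $\Ext^{\geq1}(\K,\P)=0$.
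\end{theorem}
\begin{proof}
Let $\A$ correspond to $(\K,\P,\U(\S_\bullet))$. Let $\xi\colon X\to\Sigma Y$ be a morphism with $X\in\A$ and $Y\in\A_{i-1}$, where $1\leq i\leq n$. Apply Lemma~\ref{lem:coherent}(iii) to $(\Sigma Y)^*\to\tau X^*$. We get a triangle $Y\to Y'\to C\to\Sigma Y$ with $Y'\in\P^{[0,i-1]}$ and $C^*\in\U(\S_\bullet)$, such that $\xi$ factors through $C\to\Sigma Y$. As $C\in\P^{[0,i]}$, we have $C\in\A$, and hence $Y'\in\A_{i-1}$. So $Y\to Y'$ is an inflation which annihilates $\xi$.

Conversely, let $\A$ be $n$-Gorenstein, and let $X\in\A$ and $Y\in\A_l$ with $l<n$. By dimension shifting in $X$, each class in $\Ext^j(X,Y)$ with $j\geq1$ is annihilated by an inflation $Y\to Y'$ with $Y'\in\A_l$. So it comes from $\Ext^{j-1}(X,C)$, where $C\in\A_{l+1}$ is the cone of this inflation. Iterating, we see that each morphism $X\to\Sigma^jP$ with $1\leq j\leq n$ factors through $\A_j$. Thus $\A$ is $i$-Auslander--Bridger for all $1\leq i\leq n$.

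Put $\U=\langle\A_n^*\rangle$. We claim that
\begin{equation}\label{eq:truncU}
\tau_{\leq i}U\in\langle\A_i^*\rangle\qquad\text{for }U\in\U\text{ and }0\leq i\leq n .
\end{equation}
This is clear for $i=0$. For $i\geq1$, Lemma~\ref{lem:aisle}(a) shows that a morphism from $\F^{[1,i]}$ to $\tau_{\leq i}U$ factors through some $\tau_{\leq i}C^*$ with $C\in\A_n$. The claim follows from Lemmas~\ref{lem:kill}(a) and~\ref{lem:aisle}(b), applied with $i$ in place of $n$.

Put $\S_i=\{N\in\M\mid\Sigma^{-i}N\in\U\}$. These classes form a descending chain. They are closed under extensions, coproducts and cokernels of monomorphisms. By \eqref{eq:truncU}, the cone $\Sigma^{-i}H^iU$ of $\tau_{\leq i-1}U\to\tau_{\leq i}U$ lies in $\U$ for each $U\in\U$. So $\U=\U(\S_\bullet)$, and it only remains to show that $\S_i$ is closed under submodules.

Let $N'\subseteq N\in\S_i$, and let $f\colon S\to\Sigma^{-i}N'$ be a morphism with $S\in\F^{[1,n]}$. By Lemma~\ref{lem:aisle}(b), it suffices to factor $f$ through $\U$. We have $\Sigma^{1-i}N'\in\U$, trivially if $i=1$ and by induction on $i$ otherwise. By \eqref{eq:truncU} and Lemma~\ref{lem:aisle}(a), $\Sigma f$ factors through $\A_{i-1}^*$. So we may assume that $S=(\Sigma Y)^*$ with $Y\in\A_{i-1}$. The composite $S\to\Sigma^{-i}N$ factors through the dual of some $\xi\colon X\to\Sigma Y$ with $X\in\A_n$. Choose a conflation $Y\to Y'\to C$ with $Y'\in\A_{i-1}$ whose inflation annihilates $\xi$. Then $\xi$ factors through $C\to\Sigma Y$, and so $S\to\Sigma^{-i}N$ factors through $S\to C^*$. Here $C\in\A_i$, and $H^iS\to E^iC$ is surjective because $E^iY'=0$. Hence $E^iC\to N$ takes values in $N'$. Morphisms from $\D^{\leq i}$ to $\Sigma^{-i}\M$ are the same as morphisms on $H^i$, so $f$ factors through $C^*\in\U$.
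\end{proof}

\subsection{Dominant dimension and Chen's correspondence}
For $\I\subseteq\P$, we have $\U_\I=\U(\S_\bullet)$ for the constant filtration $\S_i=\{N\in\M\mid N(\I)=0\}$.

\begin{theorem}\label{thm:dom}
The assignment $(\K,\P,\I)\mapsto\tau_{\leq0}\B^{(n)}$ is a bijection, up to equivalence, between
\begin{itemize}
\item[(1)] the triples satisfying {\rm(C1)--(C5)}, with $\Ext^{\geq1}(\K,\P)=0$ weakened to $\Ext^{\geq1}(\K,\I)=0$;
\item[(2)] the exact dg categories with enough projectives and dominant dimension $\geq n$.
\end{itemize}
The associated $n$-triple is $(\K,\P,\U_\I)$, and $\I$ consists of the projective-injectives.
\end{theorem}
\begin{proof}
Under (C3) and (C5), we have $\K*\cdots*\Sigma^m\K=\P^{[0,m-1]}*\Sigma^m\K$. We shall also use the following observation. Suppose that each $P=P^0\in\P$ has triangles $P^j\to I^j\to P^{j+1}$ for $0\leq j<n$, with $I^j\in\I$ and $(P^{j+1})^*\in\U_\I$. For $j\leq n$, the cone of $P^j\to\Sigma^jP$ lies in $\Sigma\I*\cdots*\Sigma^j\I$. So each morphism from $\Sigma^{-j}P^*$ to $\U_\I$ factors through $(P^j)^*$. By (G), the $(P^j)^*$ generate $\U_\I$.

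Let $(\K,\P,\I)$ be as in (1). Starting from $K=K^0\in\K$, take successive cones of left $\I$-approximations. This gives triangles $K^j\to I^j\to K^{j+1}$ for $0\leq j<n$, with $K^{j+1}\in\B^{(j+1)}$. For $K\in\P$, the observation shows that $\U_\I$ is an $n$-aisle. The weak equivalence $K^n\to\Sigma^nK$ gives property (2), and \eqref{eq:simple} holds by assumption. So $(\K,\P,\U_\I)$ is an $n$-triple, and its category is $\B^{(n)}$. The objects of $\I$ are projective-injective in it. The above triangles show that the dominant dimension is $\geq n$ and that each projective-injective lies in $\I$.

Conversely, let $\A$ be as in (2), with projective-injectives $\I$. It is $n$-Auslander--Bridger; let $(\K,\P,\U)$ be its triple. Clearly $\U\subseteq\U_\I$, and the observation gives equality. So \eqref{eq:simple} holds, and $\Ext^{\geq1}(\K,\I)=0$ since $\K\subseteq\A$. It remains to check (C2).

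Let $X\in\B^{(n-1)}$. There are weak equivalences $\Sigma X\to\Sigma^nK\leftarrow X'$ with $K\in\K$ and $X'\in\A$, the first having its cone in $\P^{[2,n]}$. By Lemma~\ref{lem:kill}(c), we may assume that the second factors through the first. We get a triangle $X\to Y\to X'$ with $Y\in\P^{[0,n-1]}$ and $\Ext^{\geq1}(Y,\I)=0$. Each morphism from $X$ to $\I$ extends to $Y$, so it suffices to approximate $Y$. Apply Lemma~\ref{lem:coherent}(ii) with $m=1$ and $S=(\Sigma Y)^*$, taking for $L_0\subseteq E^0Y$ the submodule of morphisms which factor through $\I$. The resulting submodule $L$ is generated by a composite $Y\to I\to P$ with $I\in\I$, and it agrees with $E^0Y$ on $\I$. Hence $Y\to I$ is a left $\I$-approximation. We conclude by Theorem~\ref{thm:main}.
\end{proof}

Imposing $\Ext^{\geq1}(\K,\P)=0$ in Theorem~\ref{thm:dom} gives Theorem~\ref{thm:Chen}.

\section{Connection to exact categories}\label{sec:exact}
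\subsection{Exact case}
An exact dg category with cohomology concentrated in degree zero is a Quillen exact category. The following criterion is the counterpart of \cite[Proposition 3.2]{ChIS} for $n$-triples.

\begin{proposition}\label{prop:Quillen}
For an $n$-triple $(\K,\P,\U)$, the cohomology of $\tau_{\leq0}\B$ is concentrated in degree zero if and only if
\begin{itemize}
\item[(a)] $\Ext^{<0}(\K,\K)=0$;
\item[(b)] $\Ext^{<0}(\U,\P^*)=0$;
\item[(c)] each $K\in\K$ is $n$-torsionfree, in the sense that the canonical map
\[
\Ext^l(P,K)\to\Ext^l_\M(E^0K,E^0P)
\]
is bijective for $0\leq l<n-1$ and injective for $l=n-1$, for all $P\in\P$.
\end{itemize}
\end{proposition}
\begin{proof}
Condition (a) is necessary, so let us assume it. Then $\D$ is the derived category of $\M$, and we have $P^*\cong E^0P$ and $\tau(\Sigma^nK)^*\cong\Sigma^{-n}E^0K$. Since $\B\subseteq\P^{[0,n-1]}*\Sigma^n\K$, condition (a) also gives $\Ext^{<0}(\Sigma^n\K,\B)=0$. So $\Ext^{<0}(\B,\B)$ vanishes if and only if $\Ext^{<0}(\P,\B)$ does. The vanishing of $\Ext^{<0}(\P,\B_n)$ is equivalent to (b), because $\U=\langle\B_n^*\rangle$. Let us assume (b) as well.

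Consider a triangle $X\to\Sigma^nK\to Z$ with $X\in\B$, $K\in\K$ and $Z\in\P^{[1,n]}$. The map $\Ext^{n+j}(P,K)\to\Ext^j(P,Z)$ identifies with the composite
\[
\Ext^{n+j}(P,K)\to\Ext^{n+j}_\M(E^0K,E^0P)\to\Ext^j(Z^*,P^*).
\]
By \eqref{eq:we} and (b), the second map is bijective for $j\leq-2$ and injective for $j=-1$. The composite has these two properties if and only if $\Ext^{<0}(P,X)=0$. So this vanishing is equivalent to (c) for $K$ and $P$. Every $X\in\B$ and every $K\in\K$ occurs in such a triangle.
\end{proof}

\subsection{Noetherian rings}
Let $R$ be a two-sided noetherian $k$-algebra. Let $\mod R$ be the category of finitely generated right modules and $\P=\proj R$. Then $\M$ is the category of left $R$-modules. Recall that a module $N$ has {\em grade $\geq i$} if $\Ext^j(N,R)=0$ for $j<i$.

\begin{proposition}\label{prop:rings}
\begin{itemize}
\item[(a)] The category $\mod R$ is $n$-Auslander--Bridger if and only if each $X\in\mod R$ has an exact sequence
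\[
0\to X'\to X\oplus P\to C\to0
\]
in $\mod R$ with $P$ projective, $\pd C\leq n$ and $\Ext^i(X',R)=0$ for $1\leq i\leq n$.
\item[(b)] This holds if $R$ has injective dimension $\leq n$ on both sides. It also holds if $\Ext^i(X,R)$ has grade $\geq i$ for all $X\in\mod R$ and $1\leq i\leq n$.
\item[(c)] The category $\mod R$ is $n$-Gorenstein if and only if each submodule of $\Ext^i(X,R)$ has grade $\geq i$ for all $X\in\mod R$ and $1\leq i\leq n$.
\end{itemize}
\end{proposition}

The sequences in (a) are known as $n$-origin extensions, cf.~\cite{Ot}. Their existence in the situations of (b) is classical and goes back to \cite{AB}.

\begin{proof}
Put $\A=\mod R$ and $\U=\langle\A_n^*\rangle$. By Lemmas~\ref{lem:kill}(a) and~\ref{lem:aisle}(a), $\A$ is $n$-Auslander--Bridger if and only if $\tau X^*\in\U$ for all $X\in\A$. For $M\in\D^{\leq n}$ with finitely generated cohomology modules, we claim that
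\begin{equation}\label{eq:grade}
M\in\U\iff\Ext^{<0}(M,R)=0 .
\end{equation}
The right hand side holds for the generators of $\U$, and hence on $\U$. Conversely, Remark~\ref{rem:noeth} gives a morphism $C^*\to M$ with $C\in\P^{[0,n]}$ and with cone in $\D^{\leq-1}$. If $\Ext^{<0}(M,R)=0$, then $H^jC=\Ext^j(C^*,R)=0$ for $j<0$. So $C\in\A_n$ and $M\in\U$.

(a) Given such a sequence, $E^iC\to E^iX$ is surjective for $1\leq i\leq n$. Conversely, suppose that $\tau X^*\in\U$. For $M=\tau X^*$, the above construction gives a morphism $X\to C$ with $C\in\A_n$. Extend it to an epimorphism $X\oplus P\to C$. By Lemma~\ref{lem:trunc}, its kernel $X'$ satisfies $\tau X'^*\in\D^{\leq0}$.

(b) In the first case we have $\tau X^*=X^*$, and biduality gives $\Ext^{<0}(X^*,R)=0$. In the second case, \eqref{eq:grade} gives $\Sigma^{-i}E^iX\in\U$ for $1\leq i\leq n$. In both cases $\tau X^*\in\U$.

(c) If $\A$ is $n$-Gorenstein, then $\U=\U(\S_\bullet)$ by Theorem~\ref{thm:Aus}. Each submodule of $E^iX$ lies in $\S_i$, so it has grade $\geq i$ by \eqref{eq:grade}. Conversely, assume the grade condition. Then $\A$ is $n$-Auslander--Bridger by (b). Let $\S_i$ be the localizing subcategory of the modules all of whose finitely generated submodules have grade $\geq i$. By assumption, $\U\subseteq\U(\S_\bullet)$. For $N\in\S_i$, each morphism from $\F$ to $\Sigma^{-i}N$ factors through $\Sigma^{-i}N'$ for a finitely generated submodule $N'\subseteq N$. So $\Sigma^{-i}N\in\U$ by \eqref{eq:grade} and Lemma~\ref{lem:aisle}(b). Hence $\U=\U(\S_\bullet)$, and Theorem~\ref{thm:Aus} applies.
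\end{proof}

\begin{example}
Take $\K=\P=\proj R$. Every filtration is coherent and gives an $n$-triple. So the resolving subcategories of $K^b(\proj R)$ which are $n$-Gorenstein of global dimension $\leq n$ are in bijection with the chains $\S_1\supseteq\cdots\supseteq\S_n$ of Serre subcategories of finitely generated left $R$-modules. By Proposition~\ref{prop:Quillen}, the chain gives a Quillen exact category if and only if the modules in $\S_i$ have grade $\geq i$ for each $i$. For commutative $R$, these chains are the grade consistent functions of \cite{DT} with values at most $n$. By Theorem~\ref{thm:dom}, only constant chains can occur in Theorem~\ref{thm:Chen}.
\end{example}

\end{document}
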